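\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\SUBEXP}{\mathrm{SUBEXP}}
\newcommand{\ppoly}{\mathrm{P/poly}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\diag}{diag}

\title{An Elementary Proof that Derandomizing the Isolation Lemma
Implies Circuit Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that isolating weights for set systems given by boolean circuits
can be listed in deterministic subexponential time. Arvind and
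Mukhopadhyay \cite{AM08} proved that noncommutative identity testing is
then in $\SUBEXP$, and that either $\NEXP\not\subset\ppoly$ or the
Permanent needs noncommutative circuits of superpolynomial size. This
note proves their theorem from first principles.
\begin{enumerate}
\item For the identity test, we isolate a point of the boolean cube at
which a multilinear polynomial is nonzero. Correctness follows from the
interpolation formula, without automata or coefficient extraction.
\item For the lower bound, we evaluate the Permanent on $2\times2$
matrices and diagonalize by counting. This removes the easy witness
theorem, Toda's theorem, Valiant's theorem and the nondeterministic time
hierarchy from the proof.
\end{enumerate}
\end{abstract}

\section{Introduction}

Let $U$ be a finite set and $\Fam\subseteq 2^U$. A weight function
$w:U\to\Z^+$ gives each $S\subseteq U$ the weight
$w(S)=\sum_{e\in S}w(e)$. We say that $w$ \emph{isolates} $\Fam$ if
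exactly one member of $\Fam$ has least weight. Write
$[n]=\{1,\ldots,n\}$.

\begin{lemma}[Isolation Lemma \cite{MVV87}]\label{iso}
Every nonempty $\Fam\subseteq2^{[n]}$ is isolated by at least half of
the functions $w:[n]\to[2n]$.
\end{lemma}

No short list of such functions serves all set systems \cite{AGT20}.
Arvind and Mukhopadhyay \cite{AM08} therefore consider the systems
$\Fam_B=\{S\subseteq[n]\mid B(\chi_S)=1\}$, where $B$ is an $n$-input
boolean circuit and $\chi_S$ is the characteristic vector of $S$. They
propose two hypotheses.

\medskip\noindent\textbf{Hypothesis 1.}
Given $B$, some deterministic algorithm $\A_1$ lists functions
$w_1,\ldots,w_t:[n]\to[2n]$ in time subexponential in the size of $B$.
If $\Fam_B$ is nonempty, one of them isolates it.

\medskip\noindent\textbf{Hypothesis 2.}
Given only $m$ and $n$, some deterministic algorithm $\A_2$ lists
functions $w_1,\ldots,w_t:[n]\to[2n]$ in time $\poly(m)$. Every nonempty
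$\Fam_B$, with $B$ of size at most $m$, is isolated by one of them.

\medskip
We reprove their main theorem \cite[Theorem 5.1]{AM08}, and also its
black-box companion \cite[Theorem 5.2]{AM08}.
\begin{enumerate}
\item Under Hypothesis 1, noncommutative identity testing is in
$\SUBEXP$. Consequently $\NEXP\not\subset\ppoly$ or the Permanent has no
noncommutative circuits of polynomial size (Theorem~\ref{main}).
\item Under Hypothesis 2, an explicit polynomial of degree $n$ in $n$
noncommuting variables needs circuits of size $2^{\Omega(n\log n)}$
(Theorem~\ref{blackbox}).
\end{enumerate}

The original proof of the first result has two stages. The identity test
uses one family of automata to recognize the nonzero monomials and
another to select monomials by length and weight. The lower bound, taken
from \cite{AMS08}, adapts the argument of Kabanets and Impagliazzo
\cite{KI04}. It relies on the easy witness theorem \cite{IKW02} (and
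hence on pseudorandom generators and interactive proofs), on Toda's
theorem \cite{Tod91}, on Valiant's theorem that the integer permanent is
$\#$P-hard \cite{Val79}, and on the nondeterministic time hierarchy. The
simplest earlier version of that stage known to us is due to Aaronson and
van Melkebeek \cite{AvM11}; see also \cite{KvMS12}. It replaces easy
witnesses and the hierarchy theorem by Kannan's theorem \cite{Kan82}, and
keeps the theorems of Toda and Valiant.

Our proof uses none of these theorems. From complexity theory it needs
only the textbook translations of polynomial-time algorithms into
circuits, and of circuits into CNF formulas. There are two changes of
approach. First, the set system that we give to $\A_1$ consists of
nonzero \emph{evaluations}, so it is recognized by running the arithmetic
circuit. Second, the earlier argument evaluates a noncommutative circuit
for the Permanent on integers, which is why it needs Valiant's reduction.
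The same circuit can be evaluated on $2\times2$ matrices, where it counts
satisfying assignments directly. A hard boolean function is then obtained
from such counts.

We have not seen the first change, or this route to the theorem, in the
literature. The other ingredients are known, and we prove each in the
form we need. Substituting $y^{w(e)}$ for variables comes from
\cite{MVV87,KS01}. The matrices in Lemma~\ref{eval} are standard; see
Forbes and Shpilka \cite{FS13}. Lemma~\ref{count} is a version of
Gentry's construction for the noncommutative determinant \cite{Gen14}.
Checking guessed circuits by row expansion is from \cite{KI04}, and
aiming at fixed-polynomial lower bounds is from \cite{AvM11,KvMS12}.
Diagonalization by minority vote is classical; it is used with counting
oracles in \cite{Aar06,AABHM10}.

Very recently the conclusions have also been reached without any
hypothesis, using the arithmetic circuit lower bounds announced by
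Anthropic and OpenAI in November 2026. Raz \cite{Raz26} proves a
$2^{\Omega(n)}$ lower bound for the noncommutative Permanent from
OpenAI's Euclidean Pricing Theorem. He also reports earlier independent
exponential noncommutative bounds by Liu and by Sra. Goel \cite{Goe26}
works out a subexponential identity test over $\Z$ from the new permanent
lower bounds and the generator of \cite{KI04}. These results are stronger
than the implication studied here and rest on much deeper tools. We do
not use them.

\subsection*{Conventions}

Subexponential time means time $O(2^{s^\epsilon})$ for every
$\epsilon>0$, where $s$ is the input length. Arithmetic circuits have
binary $+$ and $\times$ gates. Their size is the length of their
description, constants included. The coefficient ring is $\Q$, a finite
field, or $\Z_q=\Z/q\Z$. In the last case $q\ge2$ need not be prime, and
it is written in binary as part of the circuit. We call the last two
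kinds of ring \emph{finite}.

An instance of identity testing is a circuit together with a unary bound
$d$ on the degree of its output polynomial. Over $\Q$, the number $d$
also bounds the bit length of the coefficients of that polynomial.
Intermediate gates are unrestricted. A polynomial bound on coefficient
length is implicit in \cite{AM08}, whose test computes coefficients in
polynomial time (Corollary 2.3 there). Without it, circuits with no
variables would already encode commutative identity testing of
unrestricted degree \cite{ABKM09}.

We handle rational circuits by modular reduction. If $D$ is the product
of the denominators of their constants, then $D$ is invertible modulo
\begin{equation}\label{modulus}
q=2^bD+1\qquad(b\ge0).
\end{equation}
So the circuits, and the polynomials they compute, can be reduced to
$\Z_q$. A nonzero coefficient whose numerator has absolute value at most
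$2^b$ remains nonzero.

\section{Multilinear polynomial background}

Let $g$ be a multilinear polynomial in commuting variables $z_e$,
$e\in U$, over a commutative ring. Define
\[
\Fam(g)=\{S\subseteq U\mid g(\chi_S)\neq0\}.
\]
Let $g(y^w)$ be the univariate polynomial obtained by putting
$z_e=y^{w(e)}$ for all $e$.

\begin{lemma}\label{cube}
If $g\ne0$ then $\Fam(g)$ is nonempty. If $w:U\to\Z^+$ isolates
$\Fam(g)$ then $g(y^w)\neq0$.
\end{lemma}

\begin{proof}
The interpolation formula
\[
g=\sum_{S\in\Fam(g)}g(\chi_S)\prod_{e\in S}z_e\prod_{e\notin S}(1-z_e)
\]
gives the first claim. Since the weights are positive, the substitution
turns the summand for $S$ into $g(\chi_S)y^{w(S)}$ plus higher powers of
$y$. Hence nothing cancels the lowest term of the isolated set.
\end{proof}

\subsection{Noncommutative circuits and multilinear polynomials}

Let $f=\sum_u c_u\,x_{u_1}\cdots x_{u_\ell}$ have degree at most $d$ in
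noncommuting variables $x_1,\ldots,x_n$. Here $u=u_1\cdots u_\ell$
ranges over words. Put $U=[d]\times[n]$, and record the position of each
letter:
\[
\hat f=\sum_u c_u\,z_{1,u_1}\cdots z_{\ell,u_\ell}.
\]
This commutative polynomial is multilinear. Distinct words give distinct
monomials, so $\hat f=0$ exactly when $f=0$.

\begin{lemma}\label{eval}
Given $d$ and a circuit of size $s$ for $f$ over a finite coefficient
ring, we can compute in time $\poly(s,n,d)$
\begin{itemize}
\item[(1)] a boolean circuit $B$ with $\Fam_B=\Fam(\hat f)$, and
\item[(2)] the polynomial $\hat f(y^w)$, for any given $w:U\to[2nd]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A_j$ be the $(d+1)\times(d+1)$ matrix with
$z_{1,j},\ldots,z_{d,j}$ just above the diagonal and zeros elsewhere.
For $\ell\le d$, the only nonzero entry in the first row of
$A_{u_1}\cdots A_{u_\ell}$ is $z_{1,u_1}\cdots z_{\ell,u_\ell}$. Thus
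$\hat f$ is the sum of the first row of $f(A_1,\ldots,A_n)$, and we
evaluate it by running the given circuit on these matrices.

At $z=\chi_S$ this takes polynomial time, which gives (1). At $z=y^w$
every intermediate entry has degree at most $2nd^2$ in $y$, because a
product of more than $d$ of the $A_j$ vanishes. This gives (2).
\end{proof}

\section{Noncommutative identity test from isolation on the cube}

\begin{theorem}\label{pit}
Under Hypothesis 1, noncommutative identity testing over $\Q$, finite
fields and the rings $\Z_q$ is in deterministic subexponential time.
\end{theorem}

\begin{proof}
Over $\Q$, first reduce modulo \eqref{modulus} with $b=d$. Run $\A_1$ on
the circuit $B$ of Lemma~\ref{eval}, and compute $\hat f(y^w)$ for each
listed $w$. If $f=0$, all the results are zero. If $f\neq0$, then by
Lemma~\ref{cube} the system $\Fam_B$ is nonempty, and a listed $w$ that
isolates it gives a nonzero result. As $B$ has polynomial size, the
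total time is subexponential.
\end{proof}

\begin{remark}
Choosing $w$ at random instead, and applying Lemma~\ref{iso}, gives the
randomized polynomial-time test of \cite[Theorem 3.1]{AM08}.
\end{remark}

\section{From noncommutative identity testing to lower bounds}

The noncommutative Permanent multiplies its factors in row order:
\[
\Perm_N(X)=\sum_{\sigma\in S_N}
x_{1,\sigma(1)}x_{2,\sigma(2)}\cdots x_{N,\sigma(N)}.
\]

\begin{lemma}[after Gentry \cite{Gen14}]\label{count}
Given a CNF formula $\varphi$ with nonempty clauses and $N$ occurrences
of literals, we can construct in polynomial time $2\times2$ integer
matrices $Y_{ij}$, $i,j\in[N]$, such that the trace of $\Perm_N(Y)$ is
the number of satisfying assignments of $\varphi$.
\end{lemma}

\begin{proof}
Number the literals from left to right. Let $\pi$ be a permutation of
$[N]$ with one cycle for each variable, consisting of the positions where
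that variable occurs. Put $u=(1,1)^T$ and $v=(1,-1)^T$. For
$a\in\{0,1\}$, let $M_i(a)$ be $\diag(1,0)$ if the $i$th literal is true
when its variable equals $a$, and $\diag(1,1)$ otherwise. If that literal
ends a clause, multiply $M_i(a)$ on the right by $uv^T$. With brackets
denoting indicators, set
\[
Y_{ij}=[j=i]\,M_i(0)+[j=\pi(i)]\,M_i(1).
\]

Then $\Perm_N(Y)$ is the sum of $M_1(a_1)\cdots M_N(a_N)$ over those
$a\in\{0,1\}^N$ for which $i\mapsto\pi^{a_i}(i)$ is a permutation. This
map is a permutation if $a$ is constant on each cycle. Otherwise some $i$
has $a_i=1$ and $a_{\pi(i)}=0$, and then $i$ and $\pi(i)$ have the same
image. So the sum runs over the truth assignments.

For a fixed assignment, the matrices of a clause $c$ multiply to
$\Delta_cuv^T$, where $\Delta_c$ is $\diag(1,0)$ if $c$ is satisfied and
$\diag(1,1)$ if not. The whole product therefore has trace
$\prod_c v^T\Delta_cu$. This is $1$ if every clause is satisfied and $0$
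otherwise.
\end{proof}

\begin{theorem}\label{lower}
Suppose that noncommutative identity testing over the rings $\Z_q$ is in
$\SUBEXP$, and that the Permanent has polynomial-size noncommutative
circuits over $\Q$. Then $\NEXP\not\subset\ppoly$.
\end{theorem}

\begin{proof}
Fix $k\ge1$. We give a language $L_k$ that needs more than $n^k$ gates
for all large $n$, and we accept it in nondeterministic time $O(2^n)$.

\smallskip\noindent\emph{The language.}
For large $n$, encode the $n$-input boolean circuits with at most $n^k$
gates by strings of length $r=n^{k+1}$, letting malformed strings encode
the constant $0$. Let $\alpha_1,\ldots,\alpha_{r+1}$ be the first $r+1$
strings in $\{0,1\}^n$. Start with all $2^r$ encodings. For
$i=1,\ldots,r+1$, let $\beta_i$ be the value that fewer of the remaining
encodings output on $\alpha_i$ (with $\beta_i=0$ on a tie), and keep only
those that output $\beta_i$. Each round keeps at most half, so none
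survives. Hence no circuit with at most $n^k$ gates decides
\[
L_k\cap\{0,1\}^n=\{\alpha_i\mid\beta_i=1\}.
\]

Each round compares two counts of $r$-bit strings that pass a
polynomial-time check. Write the check as a circuit, and then as a CNF
formula with one variable per input and per gate. The inputs determine
the gate values, so the number of solutions is unchanged. Thus the
$\beta_i$ can be computed in order by counting the solutions of $2(r+1)$
formulas, each with at most $N=\poly(n)$ occurrences of literals.

\smallskip\noindent\emph{The machine.}
On input $x\in\{0,1\}^n$, proceed as follows.
\begin{enumerate}
\item For each $i\le N$, guess a circuit over $\Q$ in $i\times i$
variables, within the size bound assumed for $\Perm_i$. Keep only its
homogeneous part of degree $i$, by splitting each gate into its parts of
degrees $0,\ldots,i$ with the rule $(gh)_j=\sum_{a\le j}g_ah_{j-a}$.
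Reduce all the circuits modulo a common $q$, given by \eqref{modulus}
with $b=N$. Call the resulting polynomials $p_1,\ldots,p_N$, and put
$p_0=1$.
\item Using the identity test over $\Z_q$, reject unless
\begin{equation}\label{laplace}
p_i(X)=\sum_{j=1}^i x_{1j}\,p_{i-1}(X_j)\qquad(1\le i\le N).
\end{equation}
Here $X_j$ is $X$ with its first row and $j$th column deleted.
\item Compute $\beta_1,\ldots,\beta_{r+1}$, obtaining each count by
running the circuit of the appropriate order on the matrices of
Lemma~\ref{count}. Accept if $x=\alpha_i$ for some $i$ with $\beta_i=1$.
\end{enumerate}
The Permanent satisfies \eqref{laplace}, so some guess passes step 2.
Conversely, \eqref{laplace} forces $p_i=\Perm_i$ over $\Z_q$, by
induction on $i$. All counts lie between $0$ and $2^N<q$, so every guess
that passes step 2 yields them exactly. The machine therefore accepts
$L_k$. Steps 1 and 3 take polynomial time. Step 2 takes time
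subexponential in $\poly(n)$, which is $O(2^n)$.

\smallskip\noindent\emph{Conclusion.}
Consider the language of triples $(M,x,T)$, with $T$ in binary, such that
the nondeterministic machine $M$ accepts $x$ within $T$ steps. It is in
$\NEXP$. Suppose it has circuits of size $O(\ell^c)$ on inputs of length
$\ell$. Fixing $M$ and $T=4^n$ gives circuits of size $O(n^c)$ for every
$L_k$, which is false for $k>c$.
\end{proof}

\begin{remark}
The version in \cite{AMS08} and \cite[Theorem 4.1]{AM08} assumes a test
for all rational circuits of polynomial degree. The same proof covers it:
check \eqref{laplace} over $\Q$ and reduce modulo $q$ afterwards.
\end{remark}

\section{The Results}

\begin{theorem}\label{main}
Under Hypothesis 1, noncommutative identity testing is in $\SUBEXP$, and
either $\NEXP\not\subset\ppoly$ or the Permanent has no noncommutative
circuits of polynomial size over $\Q$.
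\end{theorem}

\begin{proof}
Combine Theorems~\ref{pit} and~\ref{lower}.
\end{proof}

The black-box result needs only Lemmas~\ref{cube} and~\ref{eval}. As in
\cite{AM08}, and following \cite{HS80,Agr05}, we solve for a polynomial
on which the test fails.

\begin{theorem}\label{blackbox}
Assume Hypothesis 2, and let $\F$ be $\Q$ or a finite field. For all
large $n$ one can compute, uniformly in time $2^{O(n\log n)}$, the
coefficients of a polynomial $f$ over $\F$, of degree $n$ in $n$
noncommuting variables, that needs noncommutative circuits of size
$2^{\Omega(n\log n)}$.
\end{theorem}

\begin{proof}
Let $\A_2$ run in time $m^c$ for an integer $c$, and put
$m=\lfloor n^{n/(2c)}\rfloor$. On the universe $[n]\times[n]$ it lists at
most $n^{n/2}$ functions $w$ with values in $[2n^2]$. Let $f$ be
homogeneous of degree $n$, with $n^n$ unknown coefficients. Each
condition $\hat f(y^w)=0$ consists of at most $2n^3$ homogeneous linear
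equations with coefficients $0$ and $1$. Since $2n^3n^{n/2}<n^n$,
Gaussian elimination finds a nonzero $f$ that meets all these conditions,
within the stated time. Over $\Q$, scale $f$ to have integer coefficients
with greatest common divisor $1$.

Suppose $f$ has a circuit of size $s$. Over $\Q$, reduce it modulo
\eqref{modulus} with $b=0$; then $f$ stays nonzero and still meets the
conditions. By Lemma~\ref{cube}, $\Fam(\hat f)$ is nonempty and no listed
$w$ isolates it. By Lemma~\ref{eval}, it has a boolean circuit of size
$\poly(s,n)$. This size must exceed $m$, so $s=2^{\Omega(n\log n)}$.
\end{proof}

\subsection*{Commutative circuits}

Lemma~\ref{cube} asks only for evaluations. So Hypothesis 1 also gives a
subexponential identity test for \emph{commutative} circuits whose output
$g(z_1,\ldots,z_n)$ is multilinear. In the proof of Theorem~\ref{pit},
use $g$ in place of $\hat f$ and compute $g(y^w)$ modulo $y^{2n^2+1}$.
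The paper \cite{AM08} has a separate result on general commutative
circuits, under a third hypothesis about linear forms. We do not treat
that result here.

\section{Discussion}

The proof of Theorem~\ref{main} uses noncommutativity twice, each time by
substituting matrices for variables. The first substitution makes any
guessed circuit yield a multilinear polynomial, to which isolation
applies. The second makes a circuit for the Permanent count satisfying
assignments.

In view of \cite{Raz26}, the interesting remaining question concerns the
other alternative in Theorem~\ref{main}. We do not know whether
Hypothesis 1 by itself implies $\NEXP\not\subset\ppoly$.

\end{document}
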